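\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\rootl}{\mathsf{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uqpg}{U'_q(\mathfrak{g})}
\newcommand{\bV}[1][n]{\widehat{V}^{\otimes #1}}
\newcommand{\Rnorm}{R^{\mathrm{norm}}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bInd}{\operatorname{\overline{Ind}}}
\newcommand{\al}{\alpha}
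\newcommand{\vphi}{\varphi}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\biota}{\bar\iota}
\newcommand{\seteq}{\mathbin{:=}}

\title[Intertwiners and exactness]
{Intertwiners for Khovanov-Lauda-Rouquier algebras and exactness of the
Kang-Kashiwara-Kim functor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $R^I(n)$ be the Khovanov-Lauda-Rouquier algebra attached to a finite
family $I$ of good $\uqpg$-modules with spectral parameters.
Kang, Kashiwara and Kim constructed a functor from $R^I(n)$-modules to
$\uqpg$-modules, and derived its exactness in types $A$, $D$, $E$ from
the finiteness of the global dimension of $R^I(n)$.
We prove the exactness by a short induction on $n$, which uses only the
basis theorem and the polynomial realization of $R^I(n)$.
The finiteness of the global dimension comes out as a consequence.
\end{abstract}

\maketitle

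\section*{Introduction}

Let $\uqpg$ be a quantum affine algebra, and let $I$ be a finite family of
good $\uqpg$-modules with spectral parameters.
In \cite{KKK12} (see also \cite{KKK18}), Kang, Kashiwara and Kim attached to
$I$ a quiver $\Gamma_I$, Khovanov-Lauda-Rouquier algebras $R^I(n)$,
and $(\uqpg,R^I(n))$-bimodules $\bV$. The resulting functor
$$\F_n\colon M\longmapsto \bV\otimes_{R^I(n)}M$$
extends the quantum affine Schur-Weyl duality of \cite{CP96,Che87,GRV94}.
Their main theorem asserts that $\F_n$ is exact when $\Gamma_I$ is of type
$A$, $D$, $E$.

Their proof has two parts. One is a homological criterion which transfers
flatness from the polynomial subalgebra $\bP_n$ to $R^I(n)$. It requires the
$\bP_n$-dual of $R^I(n)$ to be projective over $R^I(n)$, and the global
dimension of $R^I(n)$ to be finite. The other, which carries most of the
difficulty, is this finiteness. It was obtained by Kato \cite{Kato14} by
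geometric methods, and by McNamara \cite{McN15} (see also \cite{BKM14})
from the classification of simple modules by dual PBW bases and case-by-case
computations. Later, Kleshchev and Loubert \cite{KlL15} deduced it from
affine cellularity, and Murata \cite{Mur24} found a uniform approach through
determinantial modules and affine highest weight categories.
Each of these proofs first develops a theory of standard modules or of cell
ideals.

In this article, we replace both parts by one direct argument. We show that,
in every finite type, a module $W$ over a Khovanov-Lauda-Rouquier algebra
$R(\beta)$ is flat as soon as it is flat over the polynomial subalgebra
(Proposition~\ref{prop:flat}). The exactness of $\F_n$ is then immediate
(Theorem~\ref{thm:exact}). The argument makes no use of simple modules,
gradings, duality or the categorification theorems.

The idea is the following. By induction on the height of $\beta$, the functor
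$T=\Tor_1^{R(\beta)}(W,-)$ vanishes on induced modules.
Add a strand of color $i$ with variable $z$, and move it across all the other
strands and back by intertwiners. Each of the two passages has the same
leading coefficient $D(z)$ up to sign, and the round trip is a polynomial
$Q(z)$. It follows that $Q$ kills $T(N)$ whenever $D^2$ kills the
$R(\beta)[z]$-module $N$. On the other hand,
$$\deg D^2-\deg Q=\langle h_i,\beta\rangle,$$
and in finite type this number is positive for some $i$.
Taking $N=L[z]/D^2L[z]$, we obtain $T(L)=0$ for every $L$.

The tools come from earlier work. The closest is the proof of the cyclotomic
categorification theorem by Kang and Kashiwara \cite{KK12}. From it we take
the idea of comparing the two ways of adding a strand by intertwiners, and of
reading off a weight as a difference of degrees (see \cite{Ver20} for a
related comparison, which categorifies the adjoint action).
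The exact sequences in Lemma~\ref{lem:mackey} are cases of the Mackey
filtration \cite[Proposition 2.18]{KL09} and appear, in a slightly different
form, in \cite[Section 3]{KK12}. Lemma~\ref{lem:int} is also standard
(cf.\ \cite[Section 1.3]{KKK18}). We prove both lemmas below.
An induction on the height which disposes of induced modules by adjunction
is already used in \cite{McN15}. To our knowledge, the annihilation property
of $Q$ and its application to $L[z]/D^2L[z]$ are new.

\section{Khovanov-Lauda-Rouquier algebras and intertwiners}

\subsection{Khovanov-Lauda-Rouquier algebras}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix indexed
by a finite set $I$, with simple roots $\al_i$ and simple coroots $h_i$, so
that $\langle h_i,\al_j\rangle=a_{ij}$. Let $(\ |\ )$ be a symmetric bilinear
form on the root lattice such that $(\al_i|\al_j)=\mathsf s_ia_{ij}$ with
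$\mathsf s_i>0$. The matrix is of \emph{finite type} if this form is positive
definite. This is the case in types $A$, $D$, $E$.

Set $\rootl^+=\bigoplus_{i\in I}\Z_{\ge0}\al_i$. For
$\beta=\sum_j m_j\al_j\in\rootl^+$ of height $|\beta|\seteq\sum_jm_j=n$, we write
$I^\beta$ for the set of $\nu\in I^n$ in which each $j$ occurs $m_j$ times.

Fix a field $\cor$ and polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in\cor[u,v]$ such
that $Q_{ii}=0$ and
\begin{equation}\label{eq:Q}
Q_{ij}(u,v)\in\cor^\times u^{-a_{ij}}+\sum_{0\le p<-a_{ij}}\cor[v]\,u^p
\quad\text{for $i\ne j$.}
\end{equation}
For the sake of the induction, we take as coefficient ring an arbitrary
commutative $\cor$-algebra $C$. Let
$$\bP_\beta\seteq\bigoplus_{\nu\in I^\beta}C[x_1,\ldots,x_n]\,e(\nu)$$
be the product of polynomial rings with orthogonal idempotents $e(\nu)$.
The symmetric group $S_n=\langle s_1,\ldots,s_{n-1}\rangle$ acts on it by
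permuting the variables and the entries of $\nu$.

\begin{definition}
The \emph{Khovanov-Lauda-Rouquier algebra} $R(\beta)$ is the $C$-algebra
generated by $\bP_\beta$ and $\tau_1,\ldots,\tau_{n-1}$ subject to
\begin{align*}
&\tau_ae(\nu)=e(s_a\nu)\tau_a,\qquad
 \tau_a\tau_b=\tau_b\tau_a\quad(|a-b|>1),\\
&\tau_a^2e(\nu)=Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu),\\
&(\tau_ax_k-x_{s_a(k)}\tau_a)e(\nu)
 =\delta_{\nu_a,\nu_{a+1}}(\delta_{k,a+1}-\delta_{k,a})e(\nu),\\
&(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)\\
&\qquad=\delta_{\nu_a,\nu_{a+2}}
 \frac{Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a,\nu_{a+1}}(x_{a+2},x_{a+1})}
 {x_a-x_{a+2}}\,e(\nu).
\end{align*}
\end{definition}

These relations are preserved by the \emph{mirror involution}
$$\sigma\colon\quad e(\nu_1,\ldots,\nu_n)\mapsto e(\nu_n,\ldots,\nu_1),\quad
x_k\mapsto x_{n+1-k},\quad \tau_a\mapsto-\tau_{n-a}.$$

Choose $P_{ij}\in\cor[u,v]$ with $P_{ii}=1$ and
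$Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$ for $i\ne j$. For instance, order $I$
and take $P_{ij}=Q_{ij}$, $P_{ji}=1$ for $i<j$.
Let $\bP_\beta^\loc$ be obtained from $\bP_\beta$ by inverting all $x_a-x_b$
$(a\ne b)$, and let $r_a$ denote $s_a$ regarded as an element of the skew group
algebra $\bP^\loc_\beta\rtimes S_n$.
The next theorem is the only result on $R(\beta)$ that we quote.

\begin{theorem}[{\cite[Theorem 3.7, Proposition 3.12]{R08};
see also \cite{KL09,R12}}]\label{thm:basis}\hfill
\begin{enumerate}[{\rm(a)}]
\item For each $w\in S_n$, choose a reduced expression
$s_{a_1}\cdots s_{a_\ell}$ and put $\tau_w=\tau_{a_1}\cdots\tau_{a_\ell}$.
Then $\{\tau_w\}_{w\in S_n}$ is a basis of the right $\bP_\beta$-module
$R(\beta)$.
\item The identity of $\bP_\beta$ extends to an embedding of algebras
$R(\beta)\hookrightarrow\bP_\beta^\loc\rtimes S_n$ under which
$$e(\nu)\tau_a=\begin{cases}
e(\nu)P_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})\,r_a&\text{if $\nu_a\ne\nu_{a+1}$,}\\
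e(\nu)(r_a-1)(x_a-x_{a+1})^{-1}&\text{if $\nu_a=\nu_{a+1}$.}
\end{cases}$$
\end{enumerate}
\end{theorem}

The case of a general $C$ follows from the case $C=\cor$ by applying
$C\otimes_\cor-$. By (b), the $S_n$-invariant elements of $\bP_\beta$ are
central in $R(\beta)$.

\subsection{Intertwiners}\label{subsec:int}

Fix $i\in I$ and $\beta=\sum_jm_j\al_j\in\rootl^+$ of height $n$, and set
$$A\seteq R(\beta)[z],\qquad B\seteq R(\beta+\al_i),$$
where $z$ is a central indeterminate. Thus $A$ is the algebra $R(\beta)$ with
coefficient ring $C[z]$. In $B$ we have the idempotents
$$e=e(\beta,i)\seteq\sum_{\nu\in I^\beta}e(\nu,i),\qquad
\bar e=e(i,\beta)\seteq\sum_{\nu\in I^\beta}e(i,\nu).$$
Placing the new strand last or first gives homomorphisms
$\iota\colon A\to eBe$ and $\biota\colon A\to\bar eB\bar e$:
\begin{align*}
\iota&\colon\ e(\nu)\mapsto e(\nu,i),&x_k&\mapsto x_ke,&
\tau_a&\mapsto\tau_ae,&z&\mapsto x_{n+1}e,\\
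\biota&\colon\ e(\nu)\mapsto e(i,\nu),&x_k&\mapsto x_{k+1}\bar e,&
\tau_a&\mapsto\tau_{a+1}\bar e,&z&\mapsto x_1\bar e.
\end{align*}
Through them, $eM$ and $\bar eM$ are $A$-modules for every $B$-module $M$.

Consider the following elements of $A$:
$$D\seteq\sum_{\nu\in I^\beta}\prod_{k;\,\nu_k=i}(z-x_k)\,e(\nu),\qquad
Q\seteq\sum_{\nu\in I^\beta}\prod_{k;\,\nu_k\ne i}Q_{i,\nu_k}(z,x_k)\,e(\nu).$$
Both are $S_n$-invariant, hence central. As a polynomial in $z$, the element
$D$ is monic. By \eqref{eq:Q}, the leading coefficient of $Q$ lies in
$\cor^\times$, and
\begin{equation}\label{eq:deg}
\deg D=m_i,\qquad
\deg Q=-\sum_{j\ne i}a_{ij}m_j=2m_i-\langle h_i,\beta\rangle.
\end{equation}

The \emph{intertwiners} $\vphi_a\in B$ $(1\le a\le n)$ are given by
\begin{equation}\label{eq:int}
e(\nu)\vphi_a=\begin{cases}
e(\nu)\tau_a&\text{if $\nu_a\ne\nu_{a+1}$,}\\
e(\nu)\bigl(\tau_a(x_a-x_{a+1})+1\bigr)&\text{if $\nu_a=\nu_{a+1}$.}
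\end{cases}
\end{equation}
Set $\vphi\seteq\bar e\,\vphi_1\cdots\vphi_n\in\bar eBe$ and
$\bphi\seteq e\,\vphi_n\cdots\vphi_1\in eB\bar e$.

\begin{lemma}\label{lem:int}
For any $B$-module $M$, the maps $\vphi\colon eM\to\bar eM$ and
$\bphi\colon\bar eM\to eM$ are $A$-linear, and $\bphi\vphi$ acts on $eM$
as $Q$.
\end{lemma}

\begin{proof}
Under the embedding of Theorem~\ref{thm:basis}\,(b), both cases of
\eqref{eq:int} read
$e(\nu)\vphi_a=e(\nu)P_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})r_a$.
Hence $\vphi=\biota(c)\rho$ and $\bphi=\iota(c')\rho^{-1}$, where
$\rho=r_1\cdots r_n$ and
$$c=\sum_{\nu\in I^\beta}\prod_{k=1}^nP_{i,\nu_k}(z,x_k)\,e(\nu),\qquad
c'=\sum_{\nu\in I^\beta}\prod_{k=1}^nP_{\nu_k,i}(x_k,z)\,e(\nu).$$
The elements $c$ and $c'$ are $S_n$-invariant, hence central in $A$, and
$c'c=Q$. Since $\rho\,\iota(b)=\biota(b)\rho$ for all $b\in A$, the lemma
follows.
\end{proof}

\subsection{Induction and restriction}

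For an $A$-module $N$, we define the $B$-modules
$\Ind N\seteq Be\otimes_AN$ and $\bInd N\seteq B\bar e\otimes_AN$, by means of
$\iota$ and $\biota$ respectively. Apply Theorem~\ref{thm:basis}\,(a) with
reduced expressions adapted to the cosets of $S_n\times S_1$, respectively
$S_1\times S_n$, in $S_{n+1}$. It shows that $Be$ and $B\bar e$ are free right
$A$-modules and that
\begin{equation}\label{eq:coset}
\Ind N=\bigoplus_{a=1}^{n+1}\tau_a\cdots\tau_n\otimes N,\qquad
\bInd N=\bigoplus_{a=0}^{n}\tau_a\cdots\tau_1\otimes N.
\end{equation}
Here an empty product is $1$, and each summand is a copy of $N$.

Assume now that $m_i\ge1$, and put $\gamma=\beta-\al_i$. The same constructions
for $\gamma$ produce $R(\beta)$-modules from $R(\gamma)[z]$-modules. We say that
an $R(\beta)$-module is \emph{induced} if it is isomorphic to $\Ind N'$ or to
$\bInd N'$ for some $R(\gamma)[z]$-module $N'$.

\begin{lemma}\label{lem:mackey}
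Let $N$ be an $A$-module.
\begin{enumerate}[{\rm(i)}]
\item The $A$-linear map $N\to e\Ind N$, $u\mapsto1\otimes u$, is injective, and
its cokernel is induced as an $R(\beta)$-module.
\item There is an $A$-linear map $\bar p\colon e\bInd N\to N$ such that
$\bar p(\bphi\otimes u)=Du$ for $u\in N$, and $\Ker\bar p$ is induced as an
$R(\beta)$-module.
\item There is an $A$-linear map $p\colon\bar e\Ind N\to N$ such that
$p(\vphi\otimes u)=Du$ for $u\in N$, and $\Ker p$ is induced as an
$R(\beta)$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $N'=e(\gamma,i)N$. We regard it as an $R(\gamma)[z]$-module, with
$R(\gamma)$ acting on the first $n-1$ strands and $z$ acting as $z\in A$.

(i) Multiplying \eqref{eq:coset} by $e$, we get
$$e\Ind N=(1\otimes N)\oplus\bigoplus_{a=1}^n\tau_a\cdots\tau_n\otimes N'.$$
This gives the injectivity. Let $Y$ be the cokernel. The map $N'\to Y$,
$u\mapsto\tau_n\otimes u$, is $R(\gamma)$-linear, and it carries the action of
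$z$ to that of $x_n$, because
$x_n\tau_n\otimes u=\tau_n\otimes zu-1\otimes u$. Hence it extends to an
$R(\beta)$-linear map $\Ind N'\to Y$. This map sends
$\tau_a\cdots\tau_{n-1}\otimes u$ to $\tau_a\cdots\tau_n\otimes u$
$(1\le a\le n)$, so it is bijective by \eqref{eq:coset} for $\gamma$.

(ii) Put $\theta=e\,\tau_n\cdots\tau_1$. This time \eqref{eq:coset} gives
$$e\bInd N=K\oplus(\theta\otimes N),\qquad
K\seteq\bigoplus_{a=0}^{n-1}\tau_a\cdots\tau_1\otimes N'.$$
The map $u\mapsto1\otimes u$ extends to an $R(\beta)$-linear map
$\bInd N'\to e\bInd N$, which is an isomorphism onto $K$ by \eqref{eq:coset}
for $\gamma$. As $x_{n+1}$ commutes with $\tau_1,\ldots,\tau_{n-1}$, the
induced module $K$ is an $A$-submodule. Define $\bar p$ by $\bar p(K)=0$ and
$\bar p(\theta\otimes u)=u$.

Let $B'\subset B$ be the span of the products obtained from
$\tau_n\cdots\tau_1$ by deleting at least one factor and inserting elements of
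$\bP_{\beta+\al_i}$ anywhere. We claim that $eB'\otimes N\subset K$. Indeed,
after moving the polynomials to the right, it suffices to treat
$\tau_{a_1}\cdots\tau_{a_\ell}f$ with $a_1>\cdots>a_\ell$, $\ell<n$ and
$f\in\bP_{\beta+\al_i}$. Let $k\le n$ be the smallest index which is missing.
The factors of index $>k$ commute with $\tau_{k-1}\cdots\tau_1$, so that
$\tau_{a_1}\cdots\tau_{a_\ell}f\bar e\in\tau_{k-1}\cdots\tau_1\,\biota(A)$.
This proves the claim.

It is therefore enough to check that
$$\iota(b)\,\theta\equiv\theta\,\biota(b)\quad(b=e(\nu),\,x_k,\,z,\,\tau_k),
\qquad\bphi\equiv\theta\,\biota(D)\pmod{B'}.$$
For the first congruence, move $\iota(b)$ across $\theta$ by the defining
relations. Every correction term has lost a factor of $\theta$ and lies in
$B'$. (For $b=\tau_k$, the only correction comes from
$\tau_k\tau_{k+1}\tau_k$ and has the form
$\tau_n\cdots\tau_{k+2}\,f\,\tau_{k-1}\cdots\tau_1$.)
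For the second, expand $e(\nu,i)\bphi$ by \eqref{eq:int}. Modulo $B'$, only one
term is left, namely $e(\nu,i)\theta$ with $x_a-x_{a+1}$ inserted after $\tau_a$
for each $a$ such that $\nu_a=i$. When this factor is moved to the right end, it
becomes $(x_1-x_{a+1})\bar e=\biota(z-x_a)$ modulo $B'$.

(iii) Extend $\sigma$ to $A$ by $\sigma(z)=z$. Then $\sigma\iota=\biota\sigma$,
$\sigma(D)=D$ and $\sigma(\bphi)=(-1)^{n-m_i}\vphi$. Twisting by $\sigma$
interchanges $\Ind$ and $\bInd$, and so preserves the class of induced modules.
Thus (iii) follows from (ii) for the twist of $N$, after multiplying the map by
$(-1)^{n-m_i}$.
\end{proof}

\section{Quantum affine algebras and the functor $\F_n$}

The first two subsections recall the construction of \cite{KKK12}. We include
the short verifications for completeness, and claim no novelty for them.

\subsection{$R$-matrices}

Let $\cor=\C(q)$, and let $\uqpg$ be a quantum affine algebra over $\cor$.
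A finite-dimensional integrable $\uqpg$-module is \emph{good} if it admits a bar
involution, a crystal basis with simple crystal, and a global basis. The
\emph{affinization} of $M$ is $M_\aff=\cor[z^{\pm1}]\otimes M$, on which the
actions of $e_0$ and $f_0$ are multiplied by $z$ and $z^{-1}$.

We use the following facts from \cite[Sections 8 and 9]{Kas02}, and only in order
to define the functor. For good modules $M_1$, $M_2$ with affinization variables
$z_1$, $z_2$, there is a $\uqpg[z_1^{\pm1},z_2^{\pm1}]$-linear map
$$\Rnorm_{M_1,M_2}\colon(M_1)_\aff\otimes(M_2)_\aff\to
\cor(z_1/z_2)\otimes_{\cor[(z_1/z_2)^{\pm1}]}
\bigl((M_2)_\aff\otimes(M_1)_\aff\bigr)$$
sending $u_1\otimes u_2$ to $u_2\otimes u_1$, where $u_1$, $u_2$ are the dominant
extremal vectors. These \emph{normalized $R$-matrices} have two properties.
\begin{enumerate}[{\rm(R1)}]
\item They satisfy the Yang-Baxter equation, and
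$\Rnorm_{M_2,M_1}\Rnorm_{M_1,M_2}=1$.
\item $\Rnorm_{M,M}$ has no pole at $z_1=z_2$. Its value there is the identity,
since $M\otimes M$ is irreducible.
\end{enumerate}

\subsection{The bimodule $\bV$}

Take good modules $V_s$ $(s\in\mathcal S)$ and a finite set
$I\subset\mathcal S\times\cor^\times$, whose elements are written
$i=(S(i),X(i))$. Let $d_{ij}\ge0$ be the order of the pole of
$\Rnorm_{V_{S(i)},V_{S(j)}}$ at $z_1/z_2=X(i)/X(j)$. We have $d_{ii}=0$ by (R2).
The quiver $\Gamma_I$ has vertex set $I$ and $d_{ij}$ arrows from $i$ to $j$. Its
Cartan matrix is given by $a_{ij}=-d_{ij}-d_{ji}$ $(i\ne j)$. Put
$P_{ij}(u,v)=(v-u)^{d_{ij}}$. Then $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$
$(i\ne j)$ satisfies \eqref{eq:Q}, and with $C=\cor$ we set
$$R^I(n)=\bigoplus_{|\beta|=n}R(\beta),\qquad
\bP_n=\bigoplus_{|\beta|=n}\bP_\beta.$$

For $\nu\in I^n$, let
$V_\nu=(V_{S(\nu_1)})_\aff\otimes\cdots\otimes(V_{S(\nu_n)})_\aff$, and let $X_k$
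be the affinization variable of the $k$-th factor. Define
$\bV=\bigoplus_{\nu\in I^n}\bV e(\nu)$ by
\begin{equation}\label{eq:Vhat}
\bV e(\nu)\seteq\cor[[x_1,\ldots,x_n]]
\otimes_{\cor[X_1^{\pm1},\ldots,X_n^{\pm1}]}V_\nu,\qquad
X_k\mapsto X(\nu_k)(1+x_k).
\end{equation}

Let $r_a$ act on the right by applying $\Rnorm$ to the factors $a$, $a+1$ and
interchanging $x_a$, $x_{a+1}$. On $\bV e(\nu)$, the denominator of this
$R$-matrix is a unit times $(x_a-x_{a+1})^{d_{\nu_a,\nu_{a+1}}}$. Hence, by (R1),
the algebra $\bP_n^\loc\rtimes S_n$ acts on $\bV\otimes_{\bP_n}\bP_n^\loc$,
commuting with $\uqpg$. The operators $e(\nu)\tau_a$ of
Theorem~\ref{thm:basis}\,(b) preserve $\bV$. Indeed, if $\nu_a\ne\nu_{a+1}$, the
factor $P_{\nu_a,\nu_{a+1}}$ cancels the pole. If $\nu_a=\nu_{a+1}$, then
$v(r_a-1)$ is divisible by $x_a-x_{a+1}$ for $v\in\bV e(\nu)$, by (R2).
Thus $\bV$ is a $(\uqpg,R^I(n))$-bimodule, and one defines
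$$\F_n(M)\seteq\bV\otimes_{R^I(n)}M.$$

\begin{remark}
The other properties of $\F_n$ established in \cite{KKK12} are formal and hold in
any type. Let $n=n_1+n_2$ and $R'=R^I(n_1)\otimes R^I(n_2)$. Let $M_1$, $M_2$ be
finite-dimensional modules over $R^I(n_1)$, $R^I(n_2)$ on which the $x_k$ are
nilpotent, as they are on graded modules. For $\ell\gg0$, the elementary
symmetric polynomials in $x_1^\ell,\ldots,x_{n_1}^\ell$ and those in
$x_{n_1+1}^\ell,\ldots,x_n^\ell$ are central elements of $R'$ which kill
$M_1\otimes M_2$. The ideal they generate contains a power of each $x_k$.
Modulo this ideal, the $(\uqpg,R')$-linear map
$\bV[n_1]\otimes\bV[n_2]\to\bV$ is therefore an isomorphism of finite-dimensional
spaces. Hence $\F_{n_1}(M_1)\otimes\F_{n_2}(M_2)$ is finite-dimensional and
canonically isomorphic to $\F_n(M_1\circ M_2)$, where
$M_1\circ M_2=R^I(n)\otimes_{R'}(M_1\otimes M_2)$.
\end{remark}

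\subsection{Exactness}

The main theorem rests on the next proposition, in which $\cor$, $C$ and
$(Q_{ij})$ are again arbitrary, as in Section~1.

\begin{prop}\label{prop:flat}
Assume that the Cartan matrix is of finite type, and let $\beta\in\rootl^+$.
If a right $R(\beta)$-module $W$ is flat over $\bP_\beta$, then it is flat over
$R(\beta)$.
\end{prop}

\begin{proof}
We argue by induction on $|\beta|$, for all coefficient rings $C$ at once.
If $\beta=0$, then $R(\beta)=\bP_\beta$. Let $\beta=\sum_jm_j\al_j\ne0$. Since
$$0<(\beta|\beta)=\sum_j m_j\mathsf s_j\langle h_j,\beta\rangle,$$
there is an $i$ with $m_i\ge1$ and $\langle h_i,\beta\rangle>0$.
We use the notation of Section~1 for this $i$.

The homomorphism $\iota$ for $\gamma=\beta-\al_i$ identifies $\bP_\gamma[z]$ with
the direct factor $\bP_\beta e(\gamma,i)$ of $\bP_\beta$. Hence $We(\gamma,i)$ is
flat over $\bP_\gamma[z]$. By the induction hypothesis for the coefficient ring
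$C[z]$, it is flat over $R(\gamma)[z]$. The functor $\Ind$ is exact and preserves
projective modules, so that
$$\Tor_k^{R(\beta)}(W,\Ind N')\simeq
\Tor_k^{R(\gamma)[z]}\bigl(We(\gamma,i),N'\bigr)=0\quad(k\ge1).$$
The same reasoning applies to $We(i,\gamma)$ and $\bInd$. Therefore
\begin{equation}\label{eq:vanish}
\Tor^{R(\beta)}_k(W,Y)=0\quad\text{for every induced module $Y$ and every
$k\ge1$.}
\end{equation}

Set $T=\Tor_1^{R(\beta)}(W,-)$. We have to show that $T=0$. If $N$ is an
$A$-module, the central elements $D$ and $Q$ act on $T(N)$ by functoriality, and
they commute with $T(f)$ for every $A$-linear map $f$.

\smallskip
\emph{Step 1. For any $B$-module $M$, the maps}
$$T(\vphi)\colon T(eM)\to T(\bar eM),\qquad T(\bphi)\colon T(\bar eM)\to T(eM)$$
\emph{vanish on the elements killed by $D$.}

Put $N=eM$. The map $\vphi\colon N\to\bar eM$ factors as
$$N\xrightarrow{\ g\ }\bar e\Ind N\longrightarrow\bar eM,$$
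where $g(u)=\vphi\otimes u$ and the second arrow is $b\otimes u\mapsto bu$.
The map $g$ is $A$-linear by Lemma~\ref{lem:int}, applied to $\Ind N$.
By Lemma~\ref{lem:mackey}\,(iii) we have $pg=D$, and $T(p)$ is injective because
$T(\Ker p)=0$ by \eqref{eq:vanish}. Thus, for $t\in T(N)$, the equality $Dt=0$
implies $T(g)t=0$, and hence $T(\vphi)t=0$. For $\bphi$, take $N=\bar eM$ and use
Lemma~\ref{lem:mackey}\,(ii) in the same way.

\smallskip
\emph{Step 2. If $N$ is an $A$-module with $D^2N=0$, then $Q\,T(N)=0$.}

Put $M=\Ind N$. By Lemma~\ref{lem:mackey}\,(i) and \eqref{eq:vanish} with $k=2$,
the map $T(N)\to T(eM)$ is injective. So it suffices to show that $Qt=0$ for every
$t\in T(eM)$ with $D^2t=0$. Step~1 applied to $Dt$ gives
$D\,T(\vphi)t=T(\vphi)(Dt)=0$. Step~1 now applies to $T(\vphi)t$, and
Lemma~\ref{lem:int} yields
$$Qt=T(\bphi)T(\vphi)t=0.$$

\smallskip
\emph{Step 3. We have $T(L)=0$ for every $R(\beta)$-module $L$.}

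Put $N=L[z]/D^2L[z]$. As $D^2$ is monic of degree $2m_i$, we have
$N=\bigoplus_{0\le k<2m_i}z^kL$ as an $R(\beta)$-module. By \eqref{eq:deg} and
the choice of $i$, the degree $d$ of $Q$ is less than $2m_i$. Hence the
composition
$$L=z^0L\hookrightarrow N\xrightarrow{\ Q\ }N\twoheadrightarrow z^dL\simeq L$$
is the multiplication by the leading coefficient of $Q$, which belongs to
$\cor^\times$. By Step~2, the functor $T$ sends this automorphism of $L$ to zero.
We conclude that $T(L)=0$.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}[{\rm(i)}]
\item Let $C=\cor$ and $|\beta|=n$. The algebra $R(\beta)$ is free of finite rank
over $\bP_\beta$, and in particular noetherian. By Hilbert's syzygy theorem, the
$n$-th syzygy of a finitely generated right $R(\beta)$-module is projective over
$\bP_\beta$. In finite type it is then flat over $R(\beta)$ by
Proposition~\ref{prop:flat}, and being finitely presented it is projective.
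This recovers the bound $\operatorname{gl.dim}R(\beta)\le n$ of \cite{McN15}.
\item For $\beta=\al_i+\al_j$ with $i\ne j$, an $R(\beta)$-module which is free of
finite rank over $\bP_\beta$ is a matrix factorization of $Q_{ij}(u,v)$. Modulo
$D^2=(z-u)^2$, we have
$Q\equiv Q_{ij}(u,v)+(z-u)\,\partial_uQ_{ij}(u,v)$. In this case Step~2 reflects
the classical fact that a polynomial and its partial derivatives act
null-homotopically on its matrix factorizations.
\end{enumerate}
\end{remark}

\begin{theorem}[\cite{KKK12}]\label{thm:exact}
Suppose that $\Gamma_I$ is of type $A$, $D$, $E$. Then $\bV$ is a flat right
$R^I(n)$-module for every $n\ge0$. In particular, $\F_n$ is exact on the category
of all $R^I(n)$-modules, and so on that of finite-dimensional graded ones.
\end{theorem}

\begin{proof}
By \eqref{eq:Vhat}, each $\bV e(\nu)$ is free over $\cor[[x_1,\ldots,x_n]]$, and
hence flat over $\cor[x_1,\ldots,x_n]$. Thus
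$\bigoplus_{\nu\in I^\beta}\bV e(\nu)$ is flat over $\bP_\beta$ for each $\beta$
of height $n$, and Proposition~\ref{prop:flat} shows that it is flat over
$R(\beta)$.
\end{proof}

\begin{thebibliography}{BKM14}

\bibitem[BKM14]{BKM14}
J. Brundan, A. Kleshchev and P. J. McNamara,
\emph{Homological properties of finite-type Khovanov-Lauda-Rouquier algebras},
Duke Math. J. \textbf{163} (2014), 1353--1404.

\bibitem[CP96]{CP96}
V. Chari and A. Pressley,
\emph{Quantum affine algebras and affine Hecke algebras},
Pacific J. Math. \textbf{174} (1996), 295--326.

\bibitem[Che87]{Che87}
I. V. Cherednik,
\emph{A new interpretation of Gelfand-Tzetlin bases},
Duke Math. J. \textbf{54} (1987), 563--577.

\bibitem[GRV94]{GRV94}
V. Ginzburg, N. Reshetikhin and E. Vasserot,
\emph{Quantum groups and flag varieties},
Contemp. Math. \textbf{175} (1994), 101--130.

\bibitem[KK12]{KK12}
S.-J. Kang and M. Kashiwara,
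\emph{Categorification of highest weight modules via Khovanov-Lauda-Rouquier
algebras}, Invent. Math. \textbf{190} (2012), 699--742.

\bibitem[KKK12]{KKK12}
S.-J. Kang, M. Kashiwara and M. Kim,
\emph{R-matrices for quantum affine algebras and Khovanov-Lauda-Rouquier
algebras, I}, arXiv preprint, September 2012.

\bibitem[KKK18]{KKK18}
S.-J. Kang, M. Kashiwara and M. Kim,
\emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras},
Invent. Math. \textbf{211} (2018), 591--685.

\bibitem[Kas02]{Kas02}
M. Kashiwara,
\emph{On level-zero representations of quantized affine algebras},
Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem[Kat14]{Kato14}
S. Kato,
\emph{Poincar\'e-Birkhoff-Witt bases and Khovanov-Lauda-Rouquier algebras},
Duke Math. J. \textbf{163} (2014), 619--663.

\bibitem[KL09]{KL09}
M. Khovanov and A. Lauda,
\emph{A diagrammatic approach to categorification of quantum groups I},
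Represent. Theory \textbf{13} (2009), 309--347.

\bibitem[KlL15]{KlL15}
A. Kleshchev and J. Loubert,
\emph{Affine cellularity of Khovanov-Lauda-Rouquier algebras of finite types},
Int. Math. Res. Not. (2015); arXiv:1310.4467.

\bibitem[McN15]{McN15}
P. J. McNamara,
\emph{Finite dimensional representations of Khovanov-Lauda-Rouquier algebras I:
finite type}, J. Reine Angew. Math. \textbf{707} (2015), 103--124.

\bibitem[Mur24]{Mur24}
H. Murata,
\emph{Affine highest weight structures on module categories over quiver Hecke
algebras}, arXiv:2412.12903.

\bibitem[R08]{R08}
R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem[R12]{R12}
R. Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras},
Algebra Colloq. \textbf{19} (2012), 359--410.

\bibitem[Ver20]{Ver20}
L. Vera, \emph{Categorification of the adjoint action of quantum groups},
arXiv:2001.11551.

\end{thebibliography}

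\end{document}
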